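\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Sperner systems with restricted differences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p$, and suppose that $s\le b<q$ and $p\nmid\binom{b}{s}$. Xu and Yip proved that a family of subsets of $[n]$ has at most $\sum_{i=0}^{s}\binom{n-1}{i}$ members if the difference of any two distinct members has size congruent to one of $b-s+1,\ldots,b$ modulo $q$. We give a short self-contained proof of this theorem, in which one linear relation is tested against one binomial coefficient. It needs neither auxiliary polynomials nor $p$-adic estimates. The same argument gives a Snevily-type bound for $q$-modular intersecting systems that extends a result of Heged\H{u}s.
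\end{abstract}

\maketitle

\section{Introduction}

In this paper $p$ is a prime, $q$ is a power of $p$, and $n$ is a positive integer. We put $[n]=\{1,\ldots,n\}$ and write $2^{[n]}$ for its power set. For $L\subseteq\Z$, the notation $r\in L\pmod q$ means that $r\in L+q\Z$.

Given $L\subseteq[q-1]$, a family $\cF\subseteq 2^{[n]}$ is called \emph{$q$-modular $L$-differencing Sperner} if every ordered pair of distinct members $A,B$ satisfies $|A\setminus B|\in L\pmod q$. For a prime modulus, Frankl~\cite{F85} bounded the size of such a family by $\sum_{i=0}^{|L|}\binom{n}{i}$, and Liu and Liu lowered this to $\sum_{i=0}^{|L|}\binom{n-1}{i}$. Xu and Liu carried Frankl's bound over to prime powers when $L=[s]$. We refer to \cite[Theorems 1.1--1.3]{XY} for these statements and their sources. The main theorem of Xu and Yip \cite[Theorem 1.4]{XY} obtains the smaller bound for prime powers, and for many more intervals.

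\begin{thm}[Xu/Yip]\label{main}
Let $q$ be a power of a prime $p$, let $s\le b<q$ satisfy $p\nmid\binom{b}{s}$, and put $L=\{b-s+1,\ldots,b\}$. Every $q$-modular $L$-differencing Sperner system $\cF\subseteq 2^{[n]}$ satisfies
\[
|\cF|\le\sum_{i=0}^{s}\binom{n-1}{i}.
\]
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{main}. Most of the original proof is spent on replacing $n$ by $n-1$. Here that step comes from the following observation: \emph{every nonempty family $\cG\subseteq 2^{[n]}$ has a member $B$ such that $n\notin A\setminus B$ for all $A\in\cG$.} Indeed, one takes a member containing $n$ if there is one, and any member otherwise.

The argument also applies to intersections. A family is \emph{$q$-modular $L$-intersecting} if any two distinct members satisfy $|A\cap B|\in L\pmod q$.

\begin{thm}\label{intersecting}
Let $q$ be a power of a prime $p$, and let $L=\{a,\ldots,a+s-1\}$, where $a\in\Z$ and $1\le s<q$. If $\cF\subseteq 2^{[n]}$ is $q$-modular $L$-intersecting and $p\nmid\binom{|A|-a}{s}$ for all $A\in\cF$, then
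\[
|\cF|\le\sum_{i=0}^{s}\binom{n-1}{i}.
\]
\end{thm}

Heged\H{u}s \cite[Theorem 1.5]{H25} deduced from Theorem~\ref{main} the case where $a=1$ and all the sizes $|A|$ are divisible by $q$. In Theorem~\ref{intersecting} the sizes may lie in different residue classes.

\subsection*{Structure of the paper}
Section~\ref{sec:background} compares our argument with earlier work. The entire proof of Theorem~\ref{main} is in Sections~\ref{sec:prelim} and~\ref{sec:proof}. Theorem~\ref{intersecting} is proved in Section~\ref{sec:applications}.

\section{Background and overview}\label{sec:background}

\subsection{The original proof}
The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{XY}, which follows a scheme of Snevily~\cite{S03}. It attaches a polynomial in $n$ variables to each member of $\cF$, and adds the auxiliary polynomials $(x_n-1)\prod_{i\in I}x_i$ for $I\subseteq[n-1]$ with $|I|<s$. Four successive linear independence statements then show that the whole collection is independent \cite[Proposition 2.5]{XY}. The last of them treats three groups of coefficients in turn, using the $p$-adically separating polynomials of Babai, Frankl, Kutin, and \v{S}tefankovi\v{c}~\cite{BFKS}. The required inequalities between valuations come from Legendre's formula \cite[Lemma 3.4]{XY}.

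\subsection{Ingredients of the short proof}
We count linear equations indexed by subsets of $[n-1]$, so the desired bound is present from the start. If $\cF$ is too large, these equations have a nontrivial solution. We apply the observation in the introduction to the support of this solution modulo $p$, and the resulting set $B$ gives a contradiction at once. This choice of $B$ replaces the auxiliary polynomials and the successive independence arguments.

The other ingredients are known. Singling out the element $n$ is already part of \cite{S03,XY}. Inclusion matrices, and the use of binomial coefficients modulo $p$ to detect residues modulo $q$, appear in the work of Frankl and Wilson~\cite{FW81}. Solutions of systems such as \eqref{system} below are the null designs studied by Frankl and Pach~\cite{FP83}. Our polynomial $\binom{b-y}{s}$ is the polynomial $\prod_{\ell\in L}(y-\ell)$ of \cite{XY} divided by $(-1)^s s!$. Heged\H{u}s~\cite{H25} also reduces integer-valued polynomials modulo $p$ to bound $q$-modular intersecting systems, but his bound with $n-1$ relies on Theorem~\ref{main}.

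More is known without a modulus. Ge, Xu, and Zhao~\cite{GXZ} recently proved the sharp bound $\binom{n}{s}$ when $n\ge 2s-1$ and all the differences have size in $[s]$. Their proof uses the inequality $|A\setminus B|\le s$, which is not available in Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

We regard $\binom{y}{s}=y(y-1)\cdots(y-s+1)/s!$ as a polynomial of degree $s$ over $\Q$. Its value at every integer, including the negative ones, is an integer. We need one standard congruence (see, for example, \cite[Lemma 2.2]{H25}).

\begin{lem}\label{periodic}
Let $0\le s<q$ and $u\in\Z$. Then $\binom{u+q}{s}\equiv\binom{u}{s}\pmod p$. In particular, $p\mid\binom{u}{s}$ whenever $u\in\{0,\ldots,s-1\}\pmod q$.
\end{lem}

\begin{proof}
We have $\binom{u+q}{s}=\sum_{j=0}^{s}\binom{q}{j}\binom{u}{s-j}$ by Vandermonde's identity, and $p$ divides $\binom{q}{j}=\frac{q}{j}\binom{q-1}{j-1}$ for $0<j<q$. The second assertion follows because $0,\ldots,s-1$ are roots of $\binom{y}{s}$.
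\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}
Suppose that $|\cF|>\sum_{i=0}^{s}\binom{n-1}{i}$. Then the homogeneous system
\begin{equation}\label{system}
\sum_{A\in\cF,\ A\supseteq S}\lambda_A=0\qquad(S\subseteq[n-1],\ |S|\le s)
\end{equation}
has more unknowns than equations. Scaling a nonzero rational solution, we obtain a solution in integers $\lambda_A$ that are not all divisible by $p$. Let $v_A\in\{0,1\}^{n-1}$ be the characteristic vector of $A\cap[n-1]$. A monomial whose variables are indexed by $S$ equals $1$ at $v_A$ if $S\subseteq A$, and $0$ otherwise. Hence \eqref{system} gives
\begin{equation}\label{relation}
\sum_{A\in\cF}\lambda_AP(v_A)=0\qquad\text{for all $P\in\Q[x_1,\ldots,x_{n-1}]$ of degree at most $s$.}
\end{equation}

Let $\cG=\{A\in\cF:p\nmid\lambda_A\}$, and choose $B\in\cG$, with $n\in B$ if possible. Then $A\setminus B\subseteq[n-1]$ for every $A\in\cG$. Apply \eqref{relation} to
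\[
P(x)=\binom{b-\sum_{i\in[n-1]\setminus B}x_i}{s}.
\]
All the values $P(v_A)$ are integers, so the terms with $A\notin\cG$ vanish modulo $p$, leaving
\[
\sum_{A\in\cG}\lambda_A\binom{b-|A\setminus B|}{s}\equiv0\pmod p.
\]
For $A\ne B$ we have $b-|A\setminus B|\in\{0,\ldots,s-1\}\pmod q$, so the corresponding term is divisible by $p$ by Lemma~\ref{periodic}. Thus $p\mid\lambda_B\binom{b}{s}$, although $p$ divides neither factor. This is a contradiction.
\end{proof}

\section{Applications to intersecting systems}\label{sec:applications}

In the proof above, the polynomial is chosen after the set $B$. It may therefore depend on $B$, which gives the following more general statement.

\begin{prop}\label{general}
Let $\cF\subseteq2^{[n]}$. Suppose that for each $B\in\cF$ there is $g_B\in\Q[y]$ of degree at most $s$ such that $g_B(\Z)\subseteq\Z$, $p\nmid g_B(0)$, and $p\mid g_B(|A\setminus B|)$ for all $A\in\cF\setminus\{B\}$. Then $|\cF|\le\sum_{i=0}^{s}\binom{n-1}{i}$.
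\end{prop}

\begin{proof}
If the bound fails, choose $\lambda_A$, $\cG$, and $B$ as in Section~\ref{sec:proof}. Taking $P(x)=g_B\big(\sum_{i\in[n-1]\setminus B}x_i\big)$ in \eqref{relation}, we reach the contradiction
\[
0\equiv\sum_{A\in\cG}\lambda_Ag_B(|A\setminus B|)\equiv\lambda_Bg_B(0)\not\equiv0\pmod p.\qedhere
\]
\end{proof}

For instance, the choice $g_B(y)=\prod_{\ell\in L}(y-\ell)$ recovers the bound of Liu and Liu for a prime modulus and an arbitrary $L\subseteq[p-1]$.

\begin{proof}[Proof of Theorem~\ref{intersecting}]
We apply Proposition~\ref{general} to the family of complements $B^c=[n]\setminus B$, where $B\in\cF$, with $g_{B^c}(y)=\binom{|B|-a-y}{s}$. By hypothesis, $p\nmid g_{B^c}(0)$. For distinct $A,B\in\cF$ we have $|A^c\setminus B^c|=|B|-|A\cap B|$, so Lemma~\ref{periodic} gives
\[
g_{B^c}(|A^c\setminus B^c|)=\binom{|A\cap B|-a}{s}\equiv0\pmod p.\qedhere
\]
\end{proof}

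\end{document}
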